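\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\IS}[1]{\mathrm I^*_{#1}}
\let\ge\geqslant
\let\le\leqslant

\begin{document}

\title[Isogenous elliptic curves: the supersingular case]
{Local invariants of isogenous elliptic curves:\\ the supersingular case}
\author{Claude}
\date{Autonomous unpublished manuscript}

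\begin{abstract}
Let $\phi:E\to E'$ be a $p$-isogeny of elliptic curves with potentially
supersingular reduction over an arbitrary finite extension of $\Q_p$. We give
formulae for the minimal discriminant, Kodaira type and Tamagawa number of $E'$,
and for the leading term of $\phi$. This fills in all the entries left open in
the classification of T.~and V.~Dokchitser. We also determine which pairs of
Kodaira types occur in the wild case and, for $p=2$, the largest possible change
of the discriminant over each field.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper completes the description of how the local invariants of an elliptic
curve change under an isogeny
$$
  \phi:E\longrightarrow E'
$$
of prime degree $p$. Over a finite extension $K$ of $\Q_l$, T.~and V.~Dokchitser
(\cite{DD}, Table~1) compared the valuations $\delta,\delta'$ of the minimal
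discriminants, the Kodaira types and the Tamagawa numbers $c,c'$, and computed
the valuation $\mu$ of the quotient $\phi^*\omega'/\omega$ of minimal
differentials. Their table has gaps exactly when $l=p$ and $E$ is potentially
supersingular. There $\mu$ is left undetermined, and if the reduction is wild
then so are all the other entries. From now on $l=p$ and $E$ is potentially
supersingular, good reduction being allowed.

Parts of this case have been treated since. Gealy and Klagsbrun \cite{GK} showed
that for unramified $K/\Q_p$ the sign of $\delta-\delta'$ determines $\mu$.
Barrios and Roy \cite{BR} computed the local data of curves over $\Q$ with a
rational torsion point. For $p=2$, Wang \cite{Wang} found the Kodaira types of
curves that acquire good supersingular reduction over a quadratic extension, and
decided when a $2$-isogeny preserves them. The gap also affects the computation
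of local Selmer ratios, see \cite{BKLS}~\S10. We make no assumption on $K$ or on
the action of inertia.

Write $v$ for the normalised valuation of $K$, $e=v(p)$, and $f$ for the
conductor exponent of $E$. The answer involves two further integers, $\theta$
and $N$.

The first depends only on the $j$-invariants. Let $\tilde E/\bar\F_p$ be the
reduction of $E/\bar K$. Let $j_0$ be a lift of $j(\tilde E)$ to the unramified
quadratic extension of $\Q_p$, taken to be $0$ if possible, and failing that
$1728$ if possible. Put
$$
  h=\min\Bigl\{\frac e2,\ \frac{2\,v(j-j_0)}{|\Aut\tilde E|}\Bigr\},
  \qquad
  \theta=\begin{cases}12h'&\text{if }h'\le h,\\ 12(e-h)&\text{if }h'>h,\end{cases}
  \qquad \theta'=12e-\theta,
$$
where $h'$ is defined in the same way for $E'$.

The second is $N=0$, unless $p=2$ and the reduction is wild. In that case take
a minimal equation
\begin{equation}\label{weq}
  E:\ y^2+a_1xy+a_3y=g(x)=x^3+a_2x^2+a_4x+a_6
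\end{equation}
in the form produced by Tate's algorithm (a \emph{Tate equation}, see Appendix
\ref{s:app}), and let $T=(x_0,y_0)$ generate $\ker\phi$. With $b_2=a_1^2+4a_2$,
put
$$
  \rho=\frac{a_3^2-4a_4x_0-4a_6}{4x_0^2}\quad\text{if }v(x_0)\le0,
  \qquad\qquad
  \rho=\frac{b_2}4+x_0\quad\text{if }v(x_0)>0.
$$
Let $d$ be the valuation of the discriminant of $K(\sqrt\rho)/K$, so $d=0$ if
this extension is trivial, and define
$$
  N=\max\bigl\{0,\ \ 2(f-2-\theta'),\ \ 6d-\theta-f-4\bigr\}.
$$

\begin{theorem}\label{imain}
Let $K/\Q_p$ be finite, and let $\phi:E\to E'$ be a $p$-isogeny of potentially
supersingular elliptic curves over $K$. Then
$$
  \mu=\Bigl\lfloor\frac{\delta+\theta-f-N}{12}\Bigr\rfloor
  \qquad\text{and}\qquad
  \delta'=\delta+\theta-12\mu .
$$
If $N>0$, then $E'$ has Kodaira type $\IS N$. If $N=0$ and the reduction is
additive, the type of $E'$ is given by the remainder $R$ of $\delta+\theta-f$
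modulo $12$:
$$
\begin{array}{c|ccccccc}
  R&0&1&2&4&6&7&8\\ \hline
  \vphantom{\int^X}\text{type of }E'&\II&\III&\IV&\IS0&\IV^*&\III^*&\II^*
\end{array}
$$
\end{theorem}

An extra invariant such as $d$ is needed: $j$, $j'$, $\delta$, $f$, $c$ and the
Kodaira type of $E$ together determine neither $\delta'$ nor $\mu$
(Example \ref{needd}).

For the Tamagawa numbers with $p=2$, the substitution $X=x-x_0$,
$Y=y+\frac12(a_1x+a_3)$ puts $E$ in the form $Y^2=X^3+aX^2+bX$. For $t\in K$ we
write $\{t\}=t-s^2$, for any $s\in K$ that maximises $v(t-s^2)$.

\begin{theorem}\label{itam}
Suppose that the reduction is wild.
\begin{enumerate}
\item Let $p=3$, and let $y^2=x^3+a_2x^2+a_4x+a_6$ be a Tate equation for $E$,
with discriminant $\Delta$. Put $\epsilon=1$ if $3\mid\theta$ and $\epsilon=-1$
otherwise. Then $c'=3$ if $\epsilon a_6\Delta$ is a square in $K$, and $c'=1$ if
it is not.
\item Let $p=2$. Then $c'=1$ if $E'$ has type $\II$ or $\II^*$, and $c'=2$ if it
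has type $\III$ or $\III^*$. If $E'$ has type $\IS0$ and $f-2<\theta'$, then
$c'-1$ is the number of roots in $K$ of
$$
  Z^3+\{\rho\}Z^2+\bigl\{\rho\,((\rho-a)^2-4b)\bigr\}.
$$
In all other cases $c'$ is the unique element of $\{2,4\}$ for which
$$
  (-1)^{\ord_2(q^\mu c'/c)}=w(E/K)\cdot
  \begin{cases}(a,-b)(-2a,a^2-4b)&\text{if }a\ne0,\\ (-2,-b)&\text{if }a=0.\end{cases}
$$
Here $q$ is the size of the residue field, $w(E/K)$ is the local root number and
$(\ ,\ )$ is the Hilbert symbol.
\end{enumerate}
\end{theorem}

The last displayed identity is the $2$-isogeny theorem of T.~and V.~Dokchitser
\cite{DDroot}. It yields $c'$ because Theorem \ref{imain} supplies $\mu$ and the
Kodaira type. Table 1 shows the completed rows of the classification; in the
first two, only the column for $\mu$ is not in \cite{DD}. In particular, the
local Selmer ratio $|E'(K)/\phi E(K)|/|E(K)[\phi]|=q^\mu c'/c$ (\cite{Scha}
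Lemma 3.8) is determined in all cases.

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|l|c|c|c|c|}
\hline
Reduction of $E/K$&$\delta'$&$\mu=v(\phi^*\omega'/\omega)$&$c'$&Type of $E'$\\
\hline
good&$0$&$\frac{\theta}{12}$&$1$&$\mathrm I_0$\\
additive, tame&$12-\delta$&$\frac{2\delta+\theta}{12}-1$&$c$&given by $R$\\
\hline
wild, $p=3$&$f+R$&$\frac{\delta+\theta-f-R}{12}$&Theorem \ref{itam}(1)&given by $R$\\
wild, $p=2$, $N=0$&$f+R$&$\frac{\delta+\theta-f-R}{12}$&Theorem \ref{itam}(2)&given by $R$\\
wild, $p=2$, $N>0$&$f+N+4$&$\frac{\delta+\theta-f-N-4}{12}$&Theorem \ref{itam}(2)&$\IS N$\\
\hline
\end{tabular}
\medskip
\caption{Potentially supersingular reduction, $l=p$}
\end{table}

In the tame case the Kodaira type of $E$ determines that of $E'$ (\cite{DD}
Thm.~5.4). In the wild case there is almost no constraint. Recall that the wild
types are $\II,\IV,\IV^*,\II^*$ for $p=3$, and $\II,\III,\III^*,\II^*$ and
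$\IS n$ ($n\ge0$) for $p=2$.

\begin{theorem}\label{ipairs}
As $K/\Q_p$ and $\phi$ vary, the pairs of wild Kodaira types of potentially
supersingular $p$-isogenous curves are as follows.
\begin{enumerate}
\item For $p=3$, all $16$ ordered pairs occur.
\item For $p=2$ and $n$ odd, the types paired with $\IS n$ are exactly $\III$,
$\III^*$, and $\IS k$ with $k<n$ and $k\equiv2\bmod4$. Every pair that involves
no $\IS n$ with $n$ odd occurs.
\end{enumerate}
\end{theorem}

Finally, we bound the change in the discriminant. For odd $p$, Ogg's formula
gives $|\delta-\delta'|\le8$.

\begin{theorem}\label{ibound}
If $p=2$, then $\delta'\le2\delta$ and $|\delta-\delta'|\le\max\{4e+2,\,7\}$.
Both bounds are attained over every finite extension of $\Q_2$.
\end{theorem}

\medskip\noindent
{\bf 1.1. Notation.}
We extend $v$ to $\bar K$, and use the following notation.

\smallskip
\begin{tabular}{ll}
$\cO,\ \pi,\ \F_q$&ring of integers, uniformiser and residue field of $K$\\
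$\Delta,\ \omega,\ j$&minimal discriminant, minimal differential and $j$-invariant of $E$\\
$m$&number of geometric components of the special fibre of the\\
&minimal regular model; $\delta=f+m-1$ by Ogg's formula\\
$b_i,\ c_4,\ c_6$&the quantities attached to \eqref{weq} in \cite{Sil1} \S III.1\\
$\phi^t$&the dual isogeny
\end{tabular}
\smallskip

\noindent
A dash denotes the corresponding object for $\phi^t:E'\to E$. Thus $f'=f$, and
$\mu,\mu'\ge0$ with $\mu+\mu'=e$. Additive reduction is \emph{tame} if $f=2$ and
\emph{wild} if $f>2$; the latter forces $p\le3$.

\medskip\noindent
{\bf 1.2. Layout.}
In \S\ref{s:diff} we show that $12\mu+\delta'-\delta=\theta$. Together with Ogg's
formula, this reduces Theorem \ref{imain} to deciding when $E'$ has type $\IS n$
for $p=2$, and finding $n$. After some estimates in \S\ref{s:points}, this is
done in \S\ref{s:kod1}. The main step is Proposition \ref{key}: $\rho$ is close
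to the $X$-coordinates of the points of order $3$ on $E'$, and this locates
$\rho$ on the as yet unknown minimal model of $E'$. Theorem \ref{itam} is proved
in \S\ref{s:tam}, and Theorems \ref{ipairs} and \ref{ibound} in \S\ref{s:kod2}.
Appendix \ref{s:app} collects standard facts about Tate's algorithm and quadratic
extensions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Differentials}\label{s:diff}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $p$ is arbitrary. For good reduction the next result is a form of
the Lubin--Katz theory of the canonical subgroup (\cite{Katz} Ch.~3), and the
passage to good reduction is as in \cite{GK}. We include a direct proof.

\begin{theorem}\label{theta}
We have $12\mu+\delta'-\delta=\theta$. Moreover $0<\theta<12e$, and
$\min\{\theta,\theta'\}=12\min\{h,h'\}$.
\end{theorem}

\begin{proof}
Put $\tau=\mu+\frac1{12}(\delta'-\delta)$ and $\tau'=e-\tau$. Then $12\tau$ is the
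valuation of $\frac{\Delta'}{\Delta}\bigl(\frac{\phi^*\omega'}{\omega}\bigr)^{12}$,
an element which does not depend on the Weierstrass equations used to compute
it. So we may work over a finite extension, keeping the valuation $v$, with
equations that have good supersingular reduction.

Write $\sum\alpha_it^i$ and $\sum\alpha_i't^i$ for the maps induced by $\phi$ and
$\phi^t$ on formal groups. Then $v(\alpha_1)=\tau$, $v(\alpha_1')=\tau'$ and
$\alpha_1\alpha_1'=p$. Both isogenies reduce to inseparable maps of degree $p$, so
$\tau,\tau'>0$ and $\alpha_p,\alpha'_p$ are units. The identity
$\phi^*\omega'=\alpha_1\omega$ shows that $\alpha_1\mid i\alpha_i$. Hence
$\alpha_1\mid\alpha_i$ for $i<p$, and similarly $\alpha_1'\mid\alpha_i'$.
Therefore the coefficients $A,A'$ of $t^p$ in $[p]$ on $E$ and $E'$ satisfy
\begin{equation}\label{hasse}
  A\equiv\alpha_1'\alpha_p+\alpha_p'\alpha_1^p,\qquad
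  A'\equiv\alpha_1\alpha_p'+\alpha_p\alpha_1'^{\,p}\pmod p .
\end{equation}

Modulo $p$, $A$ is the Hasse invariant (\cite{KM} \S12.4), and we claim that
$h=\min\{\frac e2,v(A)\}$. For $p=2$ this holds because $A\equiv a_1\bmod2$,
$c_4\equiv a_1^4\bmod8$ and $|\Aut\tilde E|=24$. For $p=3$ it holds because
$A\equiv b_2$ and $c_4\equiv b_2^2\bmod3$, and $|\Aut\tilde E|=12$. For $p\ge5$
the Hasse invariant has simple zeros, by Igusa's theorem (loc.\ cit.). So modulo
$p$ it is a unit multiple of $c_4$, $c_6$ or $j-j_0$, according as $j_0$ is $0$,
$1728$ or neither. These have valuation $2v(j-j_0)/|\Aut\tilde E|$, and the claim
follows.

Now \eqref{hasse} gives $h'=\tau<h$ if $\tau<\tau'$, and $h=\tau'<h'$ if
$\tau'<\tau$, and $h=h'=\tau=\frac e2$ if $\tau=\tau'$. In each case
$\theta=12\tau$, and the other assertions follow.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Points of order 2 and 3}\label{s:points}
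%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $p=2$, the reduction is wild, and \eqref{weq} is a Tate equation.
As $T$ has order~$2$,
\begin{equation}\label{order2}
  2y_0+a_1x_0+a_3=0,\qquad y_0^2=-g(x_0).
\end{equation}
In the coordinates $X,Y$ of the introduction, the isogeny has the usual model
\begin{equation}\label{model}
\begin{gathered}
  E:\ Y^2=X^3+aX^2+bX,\qquad E':\ Y^2=X\bigl((X-a)^2-4b\bigr),\\
  \phi(X,Y)=\bigl(Y^2/X^2,\ Y(1-b/X^2)\bigr),
\end{gathered}
\end{equation}
where $a=\frac14b_2+3x_0$ and $b=\frac{dg}{dx}(x_0)-a_1y_0$. The discriminants of
these equations are $\Delta=16b^2(a^2-4b)$ and $256\,b(a^2-4b)^2$, and
$\phi^*\frac{dX}{2Y}=\frac{dX}{2Y}=\omega$. Put $\beta=v(b)$. By Theorem
\ref{theta},
\begin{equation}\label{thetabeta}
  \theta=v\bigl(16(a^2-4b)\bigr)-\beta,\qquad \delta=\theta+3\beta .
\end{equation}
Fix also a Tate equation for $E'$, with coordinates $x',y'$. Let
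$T'=(x_0',y_0')$ generate $\ker\phi^t$, and define $\beta'$ from this equation and
$T'$. Theorem \ref{theta} and \eqref{thetabeta} give the first two of the
following identities, and the third follows by subtraction:
\begin{equation}\label{mubeta}
  12\mu=2\delta-\delta'-3\beta,\quad\ \
  12\mu'=2\delta'-\delta-3\beta',\quad\ \
  4(e-2\mu)=(m'-\beta')-(m-\beta).
\end{equation}

\begin{lemma}\label{position}
Exactly one row of the following table applies. In the third row,
$v(x_0)\ge\beta/2$.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c|c}
  \text{We call }T&v(x_0)&\text{type of }E&\beta&f-2-\theta\\ \hline
  \text{smooth}&-2z\le0&\text{any}&-4z&<0\\
  \text{near}&1&\IS n,\ n\ge1&2&-n\\
  &\ge1&\III,\ \IS0,\ \III^*&1,\ 2,\ 3&0\\
  \text{far}&\ge2&\IS n,\ n\ge2\text{ even}&2+n/2&n/2
\end{array}
$$
\end{lemma}

\begin{proof}
The last column follows from the others, as $f-2-\theta=3\beta-m-1$ by
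\eqref{thetabeta}. If $v(x_0)\le0$, then \eqref{order2} gives $v(x_0)=-2z$ and
$v(y_0)=-3z$ for some integer $z\ge0$, and the term $3x_0^2$ dominates in $b$.

Suppose $v(x_0)\ge1$. By \eqref{order2}, $v(y_0)\ge1$ and $v(g(x_0))$ is not odd.
This excludes type $\II$. For type $\III$ the term $a_4$ dominates in $b$. For the
remaining types $v(g(x_0))\ge3$, so in fact $v(g(x_0))\ge4$ and $v(y_0)\ge2$. Thus
$x_0/\pi$ reduces to a root of the cubic $\pi^{-3}g(\pi Z)\bmod\pi$, and $\beta=2$
if this root is simple. This covers type $\IS0$, and type $\IS n$ with $v(x_0)=1$.

Otherwise $v(x_0)\ge2$. Type $\II^*$ is then impossible, as it gives
$v(g(x_0))=5$. For type $\III^*$ we get $v(y_0)\ge3$, and again $a_4$ dominates in
$b$. For type $\IS n$, moving $T$ to the origin gives
$y^2+a_1xy=x^3+(a_2+3x_0)x^2+bx$ with $\beta\ge3$. This is a Tate equation of type
$\IS{2\beta-4}$.
\end{proof}

Since $j_0=0$ and $|\Aut\tilde E|=24$, Theorem \ref{theta} and Lemma
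\ref{position} show that
\begin{equation}\label{notfar}
  \min\{v(j),v(j')\}\ge\min\{\theta,\theta'\}\ge f-2
  \qquad\text{if neither $T$ nor $T'$ is far.}
\end{equation}
When $T$ is smooth we put $\xi=-y_0/x_0$, so $v(\xi)=-z$. By \eqref{order2},
\begin{equation}\label{defC}
  -x_0=\xi^2+C,\qquad\text{where }\ C=a_2+\frac{a_4}{x_0}+\frac{a_6}{x_0^2}\in\pi\cO .
\end{equation}

\begin{lemma}\label{instar}
Suppose $E$ has type $\IS n$ with $n\ge1$, and $v(j)\ge f-2$. Then
$2v(b_2)\ge n+2$ and $f\ge n+2$. If $n$ is odd, then $f=n+2$.
\end{lemma}

\begin{proof}
Put $B=v(b_2)=\min\{2v(a_1),2e+1\}$. On a Tate equation $v(b_8)=n+4$, and
$v(b_6)\ge n+3$ with equality for odd $n$. From $b_4^2=b_2b_6-4b_8$ we get
$2v(b_4)\ge B+n+3$. So the three summands of
$$
  \Delta=-b_2^2b_8-27b_6^2+(9b_2b_4b_6-8b_4^3)
$$
have valuations $2B+n+4$, at least $2n+6$, and at least $\frac32(B+n+3)$.

If $2B<n+2$, the first summand dominates, so $f=2B$. Also
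$v(24b_4)>3e+\frac32B\ge2B$, so $c_4=b_2^2-24b_4$ has valuation $2B$. Then
$v(j)=4B-n-4<f-2$, contrary to assumption. Hence $2B\ge n+2$, and
$\delta\ge2n+6$. For odd $n$ the second summand dominates, so $\delta=2n+6$.
Finally, $f=\delta-n-4$.
\end{proof}

Put $\sigma=\frac12$ if $E$ has type $\IS n$, and $\sigma=\frac{m+1}{12}$
otherwise. (For $\IS0$ the two values agree.)

\begin{lemma}\label{three}
Suppose $v(j)\ge f-2$. Let $P=(x,y)\in E(\bar K)$ have order $3$, and let $s$ be
the slope of the tangent to \eqref{weq} at $P$. Then
$$
  v(s)\ge\sigma,\qquad v(x)\ge\tfrac{m+1}4-\sigma\ge2\sigma,\qquad
  v(y)\ge\tfrac{m+1}4 .
$$
In particular $v(x)>0$, and $v(x)>1$ if $m\ge6$.
\end{lemma}

\begin{proof}
The numbers $x$, $y$, $s$ are successively roots of
$$
  \psi_3(x)=3x^4+b_2x^3+3b_4x^2+3b_6x+b_8,
$$
of \eqref{weq}, and of $s^2+a_1s=a_2+3x$. Unless the type is $\IS n$ with $n\ge1$,
we have $v(a_i)\ge i\sigma$ and $3\sigma=\frac{m+1}4$, and the Newton polygons
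give $v(x)\ge2\sigma$, $v(y)\ge3\sigma$, $v(s)\ge\sigma$.

For $\IS n$ with $n\ge1$ we have $m=n+5$. By Lemma \ref{instar} and its proof,
$v(b_{2i})\ge i\,\frac{n+4}4$ for $1\le i\le4$, so $v(x)\ge\frac{n+4}4$. It
follows that $v(a_1x+a_3)\ge\frac{n+6}4$ and $v(g(x))\ge\frac{n+6}2$, so
$v(y)\ge\frac{n+6}4$. Lastly $v(a_2+3x)=1$, so $v(s)=\frac12$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discriminants and Kodaira types I}\label{s:kod1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We keep the setting of \S\ref{s:points} until the proof of Theorem \ref{imain}.

\begin{proposition}\label{far}
If $T$ is far and $E$ has type $\IS n$, then $\mu=0$, $E'$ has type
$\IS{n+\theta}$, and $\delta'=6d-\theta$.
\end{proposition}

\begin{proof}
The substitution $X=x+a$, $Y=y+\frac12a_1x$ turns the equation \eqref{model} of
$E'$ into
$$
  y^2+a_1xy=x^3+(a_2+3x_0)x^2-4bx-4ab .
$$
Here $v(a_2+3x_0)=1$, $v(b)\ge3$ and $v(4a)\ge2$. So this equation is minimal, of
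type $\IS{n'}$ for some $n'\ge1$. Hence $\mu=0$, $\delta'=\delta+\theta$ and
$n'=n+\theta$.

Next, $4\rho=a_1^2+4(a_2+x_0)$ is the discriminant of an Eisenstein polynomial, so
$d=\min\{2v(a_1),2e+1\}=v(4a)$. As $2d<v(64b)$, \eqref{thetabeta} gives
$\theta+\beta=2d$. Thus $6d-\theta=2\theta+3\beta=\delta+\theta=\delta'$.
\end{proof}

On $E'$, the coordinate $X$ of \eqref{model} and the coordinate $x'$ of the Tate
equation are related by $X=u^2(x'-x_0')$, where $u\in K$ and $v(u)=\mu$. Define
$r'\in K$ by
$$
  \rho=u^2(r'-x_0').
$$

\begin{proposition}\label{key}
Suppose that $T$ is not far and that $T'$ is smooth or near. Then every point
$P'\in E'(\bar K)$ of order $3$ satisfies $v(x'(P')-r')>0$. If $m'\ge5$, then
$v(x'(P')-r')>1$.
\end{proposition}

\begin{proof}
By \eqref{notfar}, Lemmas \ref{instar} and \ref{three} apply to both curves.
Write $P'=\phi(P)$ with $P=(x,y)$ of order $3$, and let $s$ be as in Lemma
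\ref{three}.

\smallskip\noindent
\emph{Step 1: an identity.}
In the model \eqref{model}, the point $P=(X,Y)$ has tangent slope
$S=s+\frac12a_1$. Put $\lambda_P=Y/X$ and $\xi_P=S-\lambda_P$. We have
$$
  \lambda_P^2=X+a+b/X,\qquad 2\lambda_PS=3X+2a+b/X,\qquad S^2=a+3X,
$$
the last because $P$ is a flex. Consequently
\begin{equation}\label{flex}
  \xi_P^2=x-x_0,\qquad X(P')=\lambda_P^2=a+2(x-x_0)-2\lambda_P\xi_P .
\end{equation}
Let $\xi=-y_0/x_0$ as before if $T$ is smooth, and $\xi=0$ otherwise. Put
$\lambda=\frac12a_1-\xi$. Then
$$
  \rho=a-2x_0-2\lambda\xi .
$$
This is clear if $T$ is not smooth. If $T$ is smooth, then $\lambda=-a_3/2x_0$ by
\eqref{order2}, and the right-hand side is $\lambda^2+a_2-C=\rho$ by \eqref{defC}.
Subtracting this from \eqref{flex} and writing $\eta=\lambda_P-\lambda$, we get
\begin{equation}\label{difference}
  u^2\bigl(x'(P')-r'\bigr)=2(x-\xi\eta)-2\lambda_P(\xi_P-\xi).
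\end{equation}

\smallskip\noindent
\emph{Step 2: estimates on $E$.} We claim that
\begin{equation}\label{claims}
  v(\xi_P-\xi)\ge\sigma,\qquad v(x-\xi\eta)\ge\tfrac14(m+1-\beta).
\end{equation}
If $T$ is not smooth, then $\xi=0$, and Lemma \ref{position} gives $\beta=4\sigma$
and $v(x_0)\ge2\sigma$. Both claims then follow from \eqref{flex} and Lemma
\ref{three}. If $T$ is smooth, then from $Y=y-y_0+\frac12a_1X$ and \eqref{defC} we
find
$$
  \eta=\frac{y+\xi x}{x-x_0},\qquad \xi_P-\xi=s-\eta,\qquad
  x-\xi\eta=\frac{x(x+C)-\xi y}{x-x_0}.
$$
Here $v(x-x_0)=-2z$, $v(\xi)=-z$ and $v(x+C)\ge\sigma$. So Lemma \ref{three} gives
$v(\eta)\ge\sigma$ and $v(x-\xi\eta)\ge\frac{m+1}4+z$. As $\beta=-4z$, this proves
\eqref{claims}.

\smallskip\noindent
\emph{Step 3: comparison with $u^2$.} By \eqref{claims} and \eqref{mubeta},
$$
  v\bigl(2(x-\xi\eta)/u^2\bigr)\ge e-2\mu+\tfrac14(m+1-\beta)=\tfrac14(m'+1-\beta').
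$$
Either $\beta'\le0$, or $\beta'=2$ and $m'\ge6$. So this bound is positive, and it
exceeds $1$ if $m'\ge5$.

For the second term of \eqref{difference}, Lemma \ref{three} gives
$v(x'(P'))>v(x_0')=\beta'/2$. Hence $\lambda_P^2=u^2(x'(P')-x_0')$ has valuation
$2\mu+\beta'/2$. By \eqref{mubeta},
$$
  \kappa:=v(2\lambda_P/u^2)=\mu'+\tfrac14\beta'
     =\tfrac1{12}(2\delta'-\delta)=\tfrac1{12}(f+2m'-m-1).
$$
It remains to show that $\kappa+\sigma$ is positive, and exceeds $1$ if $m'\ge5$.
Unless $E$ has type $\IS n$ with $n\ge1$, we have $12(\kappa+\sigma)=f+2m'$, which
suffices as $f\ge3$. For type $\IS n$, Lemma \ref{instar} gives
$12(\kappa+\sigma)=f-n+2m'\ge2+2m'$. This suffices unless $m'=5$, when it only
gives $\kappa\ge\frac12$. But then $T'$ is smooth, so $\kappa$ is an integer and
$\kappa\ge1$.
\end{proof}

\begin{theorem}\label{kod2}
The curve $E'$ has type $\IS n$ for some $n\ge1$ if and only if $N>0$, and then
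$n=N$.
\end{theorem}

\begin{proof}
As $d\le2e+1$, we have
\begin{equation}\label{exclusive}
  6d-\theta-f-4\le-(f-2-\theta').
\end{equation}
So if $f-2\ge\theta'$, then $N=2(f-2-\theta')$, and the theorem is Lemma
\ref{position} for $\phi^t$.

Suppose $f-2<\theta'$, so that $T'$ is smooth or near. Type $\IS n$ has
$\delta'=f+n+4$, so we must show that $6d-\theta=\delta'$ if $E'$ has type $\IS n$
with $n\ge1$, and that $6d-\theta\le f+4$ otherwise. By Proposition \ref{far} we
may assume that $T$ is not far. Since $r'\in K$, Proposition \ref{key} and Lemma
\ref{three} show that
$$
  v(r')\ge1,\qquad\text{and}\qquad v(r')\ge2\ \text{ if }m'\ge6 .
$$

If $T'$ is near, then $v(\rho)=2\mu+1$ is odd. So $d=2e+1$, and
$6d-\theta=\theta'+6=\delta'$ by \eqref{thetabeta}.

If $T'$ is smooth, then $\delta'=\theta'-12z'$. Hence $z'<e$ and
$12(e-z')-\theta=\delta'$. By \eqref{defC},
$$
  \rho=(u\xi')^2\Bigl(1+\frac{C'+r'}{\xi'^2}\Bigr),\qquad v(\xi')=-z',
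$$
and we apply Lemma \ref{quad}(2).
\begin{itemize}
\item For type $\IS n$, $n\ge1$, we have $v(C'+r')=1$. So $d=2(e-z')$ and
$6d-\theta=\delta'$.
\item For types $\II,\III,\IS0$ we have $v(C'+r')\ge1$. So $d\le2(e-z')$ and
$6d-\theta\le\delta'\le f+4$.
\item For types $\III^*,\II^*$ we have $v(C'+r')\ge2$. So $d\le2(e-z'-1)$ and
$6d-\theta\le\delta'-12<f$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{imain}]
Now let $p$ and the reduction be arbitrary. A potentially supersingular curve can
have type $\IS n$ with $n\ge1$ only if $p=2$ and the reduction is wild. So the
statement of Theorem \ref{kod2} holds in all cases. By Theorem \ref{theta} and
Ogg's formula,
$$
  \delta+\theta-f-N=12\mu+(m'-1-N).
$$
The last bracket is $4$ for type $\IS N$ and $0$ for good reduction. It is
$0,1,2,6,7,8$ for the types $\II,\III,\IV,\IV^*,\III^*,\II^*$. So it is always the
remainder of the left-hand side modulo $12$.
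\end{proof}

\begin{example}\label{exQ2}
Over $\Q_2$, the curve $y^2=x^3-x$ has the Tate equation $y^2+2xy=x^3+2x^2+2x$, of
type $\III$, with $\delta=6$ and $f=5$. Its three $2$-isogenies give
$$
\begin{array}{c|cccc|ccc}
  x_0&\theta&\rho&d&N&\mu&\delta'&\text{type of }E'\\ \hline
  -1&6&2&3&3&0&12&\vphantom{\int^X}\IS3\\
  0&3&3&2&0&0&9&\IS0\\
  -2&3&1&0&0&0&9&\IS0
\end{array}
$$
\end{example}

\begin{example}\label{needd}
Let $p=2$. For $0\le i\le e$ put $u_i=1+4\pi^{1-2i}$, and consider
$$
  E_i:\ y^2+2xy=x^3+(u_i-1)x^2+u_i^2\pi x,\qquad T=(0,0).
$$
This is the quadratic twist of $y^2=x^3+x^2+\pi x$ by $u_i$, so $j$ and $j'$ do
not depend on $i$. Every $E_i$ has type $\III$, with $c=2$, $\delta=4e+2$,
$f=4e+1$ and $\theta=4e-1$. However, $\rho=u_i$ and $d=2i$. So whenever
$3i>2e+1$, the curve $E_i'$ has type $\IS{12i-8e-4}$ and $\mu=e-i$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
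\section{Tamagawa numbers}\label{s:tam}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem \ref{itam}(1)]
Take a Tate equation for $E'$ as well, and put $i=v(a_6)$, $i'=v(a_6')$. By
Appendix \ref{s:app} it is enough to show that
$a_6'\in\epsilon a_6\Delta K^{\times2}$. Since
$\theta\equiv\delta'-\delta=2(i'-i)\bmod12$, we have $i'/i\equiv\epsilon\bmod3$.
For $\alpha,\gamma\in\bar K^\times$ write $\alpha\sim\gamma$ if
$v(\alpha/\gamma-1)>0$.

Let $x_1,x_2,x_3$ be the $x$-coordinates of the points of order $2$ on $E$, and
$x_k'\in K(x_k)$ those of their images on $E'$. They have valuations $i/3$ and
$i'/3$, so the $K(x_k)$ are conjugate totally ramified cubic extensions. Choose
conjugate uniformisers $\varpi_k\in K(x_k)$. These are the roots of an Eisenstein
cubic, so $\varpi_2^3\sim\varpi_1^3$, and hence $\varpi_2=(1+\eta)\varpi_1$ with
$v(\eta)>0$. Write $x_k=t_0+t_1\varpi_k+t_2\varpi_k^2$ with $t_0,t_1,t_2\in K$.
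The dominant term is the one whose index is congruent to $i$ modulo $3$, so
$$
  x_2-x_1=\eta\bigl(t_1\varpi_1+(2+\eta)t_2\varpi_1^2\bigr)\sim i\eta x_1 .
$$
Likewise $x_2'-x_1'\sim i'\eta x_1'$. Dividing, and multiplying over the cyclic
permutations of the indices, we obtain
\begin{equation}\label{Qsim}
  Q:=\prod_{k\bmod3}\frac{x'_{k+1}-x'_k}{x_{k+1}-x_k}\ \sim\
  \Bigl(\frac{i'}i\Bigr)^3\frac{a_6'}{a_6}\ \sim\ \epsilon\,\frac{a_6'}{a_6}.
\end{equation}

Now we compute $Q$ up to squares. Move the $x$-coordinate of the non-zero points
of $\ker\phi$ to the origin. As these points are flexes, the equation becomes
$y^2=X^3+s(AX+1)^2$ with $s,A\in K$, and $\Delta=16s^2(4sA^3-27)$. On V\'elu's
model of $E'$ \cite{Velu}, the isogeny is $X\mapsto X'=X+4s(AX+1)/X^2$. For the
roots $X_1,X_2,X_3$ of the cubic, $X_1X_2=-s/X_3$ and $X_1+X_2=-sA^2-X_3$, so
$$
  \frac{X_2'-X_1'}{X_2-X_1}=1-\frac{4sA}{X_1X_2}-\frac{4s(X_1+X_2)}{(X_1X_2)^2}
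  =-3-4AX_3 .
$$
The product of the three such quotients is
\begin{equation}\label{veluprod}
  \prod_k(-3-4AX_k)=4sA^3-27 .
\end{equation}
Passing from V\'elu's model to the Tate equation multiplies this by a sixth power
in $K$. So $Q\in\Delta K^{\times2}$, and the result follows from \eqref{Qsim}
because $1+\pi\cO\subset K^{\times2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{itam}(2)]
For types $\II,\II^*,\III,\III^*$ see Appendix \ref{s:app}.

Suppose $E'$ has type $\IS0$ and $f-2<\theta'$. Then $T'$ is smooth, and $T$ is not
far by Proposition \ref{far}. We saw in the proof of Theorem \ref{kod2} that
$v(r')\ge1$ and $z'<e$. Translating $x'$ by $r'$ gives another Tate equation, so
we may assume that $r'=0$. By Proposition \ref{key}, all four roots of the
$3$-division polynomial of $E'$ now have valuation greater than $1$. So
$v(b_8')>4$, and as $b_8'\equiv-a_4'^2\bmod\pi^5$ we get $v(a_4')\ge3$. Hence
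$c'-1$ is the number of roots in $\F_q$ of the separable polynomial
\begin{equation}\label{cubic}
  Z^3+\pi^{-1}a_2'Z^2+\pi^{-3}a_6'\pmod\pi .
\end{equation}
By \eqref{defC}, and by comparing the two equations of $E'$ at $x'=0$,
$$
  u^{-2}\rho=\xi'^2+C',\qquad
  u^{-6}\rho\bigl((\rho-a)^2-4b\bigr)=(a_3'/2)^2+a_6' .
$$
Here $v(2\xi')\ge1$, $C'\equiv a_2'\bmod\pi^2$ and $v(a_3')\ge2$. So Lemma
\ref{quad}(3) gives
$$
  u^{-2}\{\rho\}\equiv a_2'\bmod\pi^2,\qquad
  u^{-6}\bigl\{\rho((\rho-a)^2-4b)\bigr\}\equiv a_6'\bmod\pi^4 .
$$
After scaling $Z$ by $u^2\pi$, the cubic in the theorem therefore reduces to
\eqref{cubic}, and Hensel's lemma gives the claim.

In the remaining cases, either $E'$ has type $\IS N$ with $N\ge1$, or it has type
$\IS0$ and the rational point $T'$ has singular reduction (Lemma \ref{position}).
Either way $c'\in\{2,4\}$. By \cite{DDroot} Conj.~5.3 and Thm.~5.7, the sign
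$(-1)^{\ord_2(|\mathrm{coker}\,\phi|/|\ker\phi|)}$ of the map
$\phi:E(K)\to E'(K)$ is the right-hand side of the identity in the theorem. By
\cite{Scha} Lemma 3.8, $|\mathrm{coker}\,\phi|/|\ker\phi|=q^\mu c'/c$.
\end{proof}

\begin{example}
In the last two rows of Example \ref{exQ2}, the cubics are $Z^3+2Z^2-24$ and
$Z^3+8$. So the two curves of type $\IS0$ have $c'=1$ and $c'=2$.
\end{example}

\begin{remark}
The root number can be computed from $E$ alone, see \cite{DDtwo}. Its appearance
is natural: now that $\mu$ is known, the identity in Theorem \ref{itam}(2) turns
any formula for $c/c'$ into one for $w(E/K)$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discriminants and Kodaira types II}\label{s:kod2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem \ref{ipairs}(1)]
For $i\in\{1,2,4,5\}$ and $A\in\cO$, the curve $y^2=x^3+\pi^i(Ax+1)^2$ has a
$3$-isogeny with kernel at $x=0$. This is a Tate equation with $v(a_6)=i$, and the
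curve is potentially supersingular (\cite{DD} Thm.~3.2). V\'elu's isogeny preserves
the standard differential, so $\theta=2v(4\pi^iA^3-27)$ by \eqref{veluprod}. Hence
$i'=v(a_6')$ satisfies $i'\equiv i+v(4\pi^iA^3-27)\bmod6$. Taking $A=0$ and
$e=2,1$ gives $i'\equiv i,\,i+3$. Taking $e=3$ and $A=1,\pi$ gives
$i'\equiv2i,\,2i+3$. These are all four possible classes.
\end{proof}

For the rest of the section $p=2$. Theorem \ref{ipairs}(2) is the combination of
the next two propositions.

\begin{proposition}
If $E'$ has type $\IS n$ with $n$ odd, then $E$ has type $\III$, $\III^*$, or
$\IS k$ with $k<n$ and $k\equiv2\bmod4$.
\end{proposition}

\begin{proof}
By Lemma \ref{position}, $T'$ is smooth or near, so $m'-\beta'$ is even. By
\eqref{mubeta}, so is $m-\beta$. This excludes types $\II$ and $\II^*$. If $E$ has
type $\IS k$ with $k$ even, it forces $T$ to be far and $k\equiv2\bmod4$, and then
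$n=k+\theta>k$ by Proposition \ref{far}.

Suppose $E$ has type $\IS k$ with $k$ odd. Neither $T$ nor $T'$ is far, so
\eqref{notfar} and Lemma \ref{instar} give $k=f-2=n$. Thus $\delta=\delta'=2n+6$
is divisible by $4$. By \eqref{mubeta}, $12\mu=\delta-3\beta$, so $4\mid\beta$ and
$12\mid\delta$. Hence $T$ is smooth and $\theta=\delta+12z$. Since
$f-2<\theta'$, Theorem \ref{kod2} gives $6d=\delta'+\theta$. So $d$ is even and
$$
  \tfrac d2=\tfrac{n+3}3+z .
$$
On the other hand, $K(\sqrt\rho)$ is generated by a root $\alpha$ of
$Z^2+a_3Z+(a_4x_0+a_6)$. Here $v(a_3)=\frac{n+3}2$ and
$v(a_4x_0+a_6)\ge\frac{n+5}2-2z$. So $\alpha/\pi^i$ is integral for
$i=\lfloor\frac{n+5}4\rfloor-z\ge\frac{n+3}4-z$. Its trace is $-a_3/\pi^i$, and
Lemma \ref{quad}(1) gives $\frac d2\le\frac{n+3}4+z$, a contradiction.
\end{proof}

\begin{proposition}
All the pairs listed in Theorem \ref{ipairs}(2) occur.
\end{proposition}

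\begin{proof}
By passing to dual isogenies, it is enough to realise each pair in one order. The
curve \eqref{model} has $j=(t+16)^3/t$ with $t=16(a^2-4b)/b$, so it is potentially
supersingular as soon as $0<v(t)<12e$. This holds in all the examples below, where
$v(t)=\theta$ is computed from \eqref{thetabeta}.

Put $\nu=v(16(a^2-4b))$ and $\iota=m-1-\beta$. By \eqref{thetabeta},
\begin{equation}\label{nuiota}
  \theta=\nu-\beta,\qquad \delta+\theta-f=\nu+\iota,\qquad
  6d-\theta-f-4=6d-2\nu+\iota-4 .
\end{equation}
For $\xi\in\{0,1\}$ and $A,G,H,r\in\cO$, with $r$ a unit if and only if $\xi=1$,
consider
\begin{equation}\label{family}
  y^2+(A+2\xi)xy+Ary=x^3+(r-\xi+G)x^2+(H+rG)x+rH .
\end{equation}
The point $T=(-r,\xi r)$ has order $2$, and substitution gives
$$
  4\rho=A^2+4G,\qquad 16(a^2-4b)\equiv A^4\bmod2 .
$$
So if $e>4v(A)$, then $\nu=4v(A)$. In that case also $f-2<\theta'$, because
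$f+\theta\le2\nu+\beta<12e$ for the values $\beta\le3$ used below.

Given a wild type other than $\IS n$ with $n$ odd, choose $\xi,r,H$ and an element
$\gamma$ as follows.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|cccc|cc}
 \text{type}&\xi&r&H&\gamma&\beta&\iota\\ \hline
 \II,\ \IS0,\ \II^*&1&1&\pi,\ \pi^3,\ \pi^5&0&0&0,\ 4,\ 8\\
 \IS n,\ 0<n\equiv0\bmod4&1&1+\pi&0&\pi^{(n+4)/4}&0&n+4\\
 \III,\ \III^*&0&0&\pi,\ \pi^3&0&1,\ 3&0,\ 4\\
 \IS n,\ n\equiv2\bmod4&0&\pi&0&\pi^{(n+2)/4}&2&n+2
\end{array}
$$
Let $i\ge m$, $e\ge m$ and $B\in\pi^i\cO$, and put $A=B-2\gamma$,
$G=\pi^{2i+1}+B\gamma-\gamma^2$. Then \eqref{family} is a Tate equation of the
given type, $4\rho=B^2+4\pi^{2i+1}$, and $4\mid\iota$.

(a) Take $B=\pi^{i+k}$ with $k\ge0$, and $e>4(i+k)$. Then $\nu=4(i+k)$ and $d=2k$,
so $N=\max\{0,4k-8i+\iota-4\}$ by \eqref{nuiota}. Varying $k$, we obtain every
positive multiple of $4$. For $k=0$ we get $N=0$ and $R\equiv4i+\iota\bmod12$,
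which takes the values $0,4,8$. So every type in the table is paired with every
type in its first two rows.

(b) Take a type from the last two rows, and $B=0$. Then $d=2e+1$ and
$$
  a^2-4b=\pi^{4i+2}-4(r\gamma^2+H),\qquad v(r\gamma^2+H)=1+\iota/2 .
$$
Given a positive $n'\equiv2\bmod4$, choose $e=2i+\frac14(n'+2-\iota)$. Then
$\nu=4e+4i+2$, and $N=n'$ by \eqref{nuiota} and \eqref{exclusive}.

(c) The isogeny from $y^2=x^3+\pi^\beta x$ to $y^2=x^3-4\pi^\beta x$, for
$\beta\in\{1,3\}$ and $e\in\{1,2\}$, gives all pairs formed from $\III$ and
$\III^*$. With (a) and (b), this accounts for all pairs without an odd $\IS n$.

(d) Let $n$ be odd. In \eqref{family} take $G=H=0$, $e>2n+6$, and $(\xi,r,A)$
equal to $(0,\pi,\pi^{(n+1)/2})$ or $(1,1+\pi,\pi^{(n+3)/2})$. Both are Tate
equations of type $\IS n$, with $d=0$ and $N=0$. By \eqref{nuiota}, $R$ is
congruent to $3n+4$ and to $3n+10$ respectively. These are $1$ and $7$ modulo
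$12$, in some order, giving types $\III$ and $\III^*$.

(e) Let $n$ be odd, $0<k<n$ and $k\equiv2\bmod4$. Put $\beta=2+k/2$, which is odd.
For $i\ge1$, the curve $y^2+\pi^ixy=x^3+\pi x^2+\pi^\beta x$ has type $\IS k$, the
point $(0,0)$ is far, and $\theta=2\min\{2i,2e+1\}-\beta$. The minimum can be any
integer $\ge2$, so we can arrange that $\theta=n-k$. Then $E'$ has type $\IS n$ by
Proposition \ref{far}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ibound}]
For good reduction $\delta=\delta'=0$, and for tame reduction
$\delta,\delta'\in\{4,8\}$. So suppose the reduction is wild. We have
$4\mu+\beta\ge0$. Indeed, if $\beta=-4z<0$, then $T$ lies in the formal group, with
parameter $t$ of valuation $z$, and $\phi(t)=0$ forces $\mu\ge z$. Now
\eqref{mubeta} gives
$$
  2\delta-\delta'=3(4\mu+\beta)\ge0,\qquad
  \delta'-\delta=4e-8\mu-\beta+\beta'\le4e+\beta' .
$$
By Lemma \ref{position}, $\beta'\le2$ unless $T'$ is far or $E'$ has type $\III^*$.
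In the first case $\delta'<\delta$ by Proposition \ref{far}. In the second,
$\delta'-\delta=8-m\le7$. The bound for $\delta-\delta'$ follows by symmetry.

For $e\ge2$, the curve $y^2=x^3+\pi x^2+x$ has type $\II$ (substitute $x\mapsto x+1$,
$y\mapsto y+x$) and $\delta=4e+2$. The equation $y^2=x^3-2\pi x^2+(\pi^2-4)x$ of
the isogenous curve is minimal, as its cubic reduces to $Z(Z+1)^2$, so
$\delta'=8e+4$. For $e=1$, the curve $y^2=x^3+2x^2-x$ has type $\II$ and
$\delta=7$, while $y^2=x^3-4x^2+8x$ has type $\III^*$ and $\delta'=14$. In both
examples $v(j)>0$, and both bounds are attained.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Tate's algorithm and quadratic extensions}\label{s:app}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following facts are read off from Tate's algorithm (\cite{Sil2} \S IV.9; see
also \cite{DDtate}). For the list of wild types, see \cite{DD} \S1.1 and Thm.~3.1.
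For odd $p$, a curve of type $\IS n$ with $n\ge1$ is potentially multiplicative.

Let $p=3$. A curve of type $\II,\IV,\IV^*,\II^*$ has an equation
$y^2=x^3+a_2x^2+a_4x+a_6$ with
$$
  v(a_6)=i=1,2,4,5\ \text{ respectively},\qquad v(a_2)>i/3,\qquad v(a_4)>2i/3 .
$$
Here $m=2i-1$. The Tamagawa number is $3$ if $a_6\in K^{\times2}$, and $1$
otherwise.

Let $p=2$. A curve with wild reduction has an equation \eqref{weq} with the
following valuations.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccccc|cc}
 \text{type}&v(a_1)&v(a_2)&v(a_3)&v(a_4)&v(a_6)&m&c\\ \hline
 \II&\ge1&\ge1&\ge1&\ge1&1&1&1\\
 \III&\ge1&\ge1&\ge1&1&\ge2&2&2\\
 \IS0&\ge1&\ge1&\ge2&\ge2&\ge3&5&1,2,4\\
 \IS n,\ n\ge1&\ge1&1&\ge\frac{n+3}2&\ge\frac{n+4}2&\ge n+3&n+5&2,4\\
 \III^*&\ge1&\ge2&\ge3&3&\ge5&8&2\\
 \II^*&\ge1&\ge2&\ge3&\ge4&5&9&1
\end{array}
$$
For $\IS n$ with $n\ge1$, equality holds for $a_3$ if $n$ is odd, and for $a_4$ if
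$n$ is even. For $\IS0$, the cubic $\pi^{-3}g(\pi Z)\bmod\pi$ is separable and has
$c-1$ roots in $\F_q$.

For both primes we call these \emph{Tate equations}. Conversely, an equation
satisfying these conditions is minimal and has the stated type. If an equation
satisfies the inequalities for $\IS0$, but the cubic has a double root and a simple
root, then it is minimal of type $\IS n$ for some $n\ge1$.

\begin{lemma}\label{quad}
Let $p=2$ and $t\in K$. Let $d$ be the valuation of the discriminant of
$L=K(\sqrt t)$ over $K$.
\begin{enumerate}
\item We have $d\le2e+1$, with equality if $v(t)$ is odd. Moreover
$\Tr_{L/K}\cO_L=\pi^{\lfloor d/2\rfloor}\cO$.
\item If $t$ is a unit, $0\le i\le e$ and $v(t-1)\ge2i$, then $d\le2(e-i)$.
Equality holds if $v(t-1)=2i+1$.
\item If $t=s^2+\gamma$ with $s\in K$, $v(2s)\ge i$ and $v(\gamma)\ge2i-1$, then
$\{t\}\equiv\gamma\bmod\pi^{2i}$.
\end{enumerate}
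\end{lemma}

\begin{proof}
(1) Scale $t$ to have valuation $0$ or $1$, and use the polynomial $Z^2-t$. For the
trace, see \cite{Ser} V.3, Lemma 4.

(2) The polynomial $Z^2+2\pi^{-i}Z-\pi^{-2i}(t-1)$ has integral coefficients and
discriminant $4\pi^{-2i}t$. If $v(t-1)=2i+1$ and $i<e$, it is Eisenstein.

(3) Write $\{t\}=t-(s+\eta)^2$. Then $\gamma-\{t\}=\eta(\eta+2s)$ has valuation at
least $2i-1$. This forces $v(\eta)\ge i$, so the valuation is at least $2i$.
\end{proof}

\end{document}
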